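# A short proof of the Barral–Seuret theorem on sparse sampling of Gibbs trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barral and Seuret determined the singularity spectrum and the free energy of the random capacity obtained by sparsely sampling a Gibbs capacity. We give a short proof of their theorem at full strength. It rests on one first-moment bound, one union bound, and the insertion of blocks into typical sequences. No ubiquity or mass transference theorem is used. The proof also gives the large deviation spectra. One further argument gives the spectra of the upper local dimension and of the local dimension at every exponent.

## 1. Introduction

### 1.1 The model

Logarithms are in base 2, and $\dim$ is Hausdorff dimension, with $\dim\emptyset=-\infty$. A negative upper bound on a dimension therefore means that the set is empty. The letter $C$ denotes a constant that may change from line to line.

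Let $\Sigma_n$ be the set of words of length $n$ over $\{0,1\}^d$, and let $\Sigma$ be the set of infinite words. A finite word $w$ determines a cylinder $[w]\subset\Sigma$ and a closed dyadic cube $I_w\subset[0,1]^d$. We write $x|n$ for the prefix of $x$ of length $n$. Binary expansion identifies $[0,1]^d$ with the set $X\subset\Sigma$ of sequences in which each coordinate either has infinitely many zeros or is identically 1.

Fix a *non-homogeneous Gibbs capacity*
$$\mu(w)=K\,\nu([w])^{a_1}e^{-a_2|w|},\qquad K>0,\ a_1>0,\ a_2\ge0 .$$
Here $\nu$ is a Gibbs measure for a Hölder potential on $\Sigma$ that is not cohomologous to a constant.

Fix $\eta\in(0,1)$ and put $\gamma=d(1-\eta)$. Let $(p_z)$ be independent Bernoulli variables indexed by the finite words, with $\mathbb P(p_z=1)=2^{-\gamma|z|}$. The word $z$ *survives* if $p_z=1$.

There are two versions of the sampled capacity in [BS], and we treat them together. In the first, $\mathcal N(w)=\{w\}$. In the second, $\mathcal N(w)=\{u\in\Sigma_{|w|}:I_u\cap I_w\ne\emptyset\}$. Let $\mathcal B(w)$ be the set of finite words having a prefix, not necessarily proper, in $\mathcal N(w)$. This set shrinks when $w$ is extended. Define
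$$M(w)=\sup_{z\in\mathcal B(w)}p_z\,\mu(z),\qquad \hat\mu(w)=\max_{u\in\mathcal N(w)}\mu(u).$$

For a positive function $f$ on words, put
$$e_f(w)=-\frac{\log f(w)}{|w|},\qquad Z_n(f,q)=\sum_{w\in\Sigma_n}f(w)^q .$$
Let $\underline h_f(x)$, $\overline h_f(x)$ and $h_f(x)$ be the lower limit, the upper limit and, when it exists, the limit of $e_f(x|n)$. Let $\underline E(H)$, $\overline E(H)$ and $E(H)$ be the subsets of $X$ on which $\underline h_M$, $\overline h_M$ and $h_M$, respectively, equal $H$.

The second version also covers local dimensions defined by balls. Indeed, if $M(B)=\sup\{p_z\mu(z):I_z\subset B\}$, then closed sup-norm balls satisfy
$$M(x|(n+1))\le M(B(x,2^{-n}))\le M(x|(n-1)).$$

The lower large deviation spectrum is
$$\underline L(H)=\lim_{\varepsilon\to0}\liminf_{n\to\infty}\frac1n\log\#\{w\in\Sigma_n:|e_M(w)-H|\le\varepsilon\}.$$
The upper one, $\overline L(H)$, is defined with $\limsup$.

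### 1.2 The theorem

Write $g^*(x)=\inf_y(xy-g(y))$. Let $\tau(q)=\lim_n-\frac1n\log Z_n(\mu,q)$ be the free energy of $\mu$. The singularity spectrum of $\mu$ is $D=\tau^*$, and it is finite exactly on an interval $[H_{\min},H_{\max}]$. Define $q_*>0$ and four further parameters by
$$\tau(q_*)=-\gamma,\qquad h_*=\tau'(q_*),\qquad c=\gamma/q_*,$$
$$h_0=\min\{H:D(H)\ge\gamma\},\qquad q_0=D'(h_0),$$
where $q_0=+\infty$ if $h_0=H_{\min}$.

The tangent to $D$ at $h_*$ is $H\mapsto q_*H+\gamma$. Thus $q_*,h_*,c,h_0,q_0$ are the numbers called $q_{\tilde\eta},H_\ell(\tilde\eta),\widetilde H_\ell(\tilde\eta),H_\ell(\eta_\ell),q_{\eta_\ell}$ in [BS]. Set
$$F(H)=\begin{cases}D(H)-\gamma,&h_0\le H\le h_*,\\ q_*H,&h_*\le H\le h_*+c,\\ D(H-c),&h_*+c\le H\le H_{\max}+c,\\ -\infty,&\text{otherwise},\end{cases}
\qquad
T(q)=\begin{cases}\tau(q)+cq,&q\le q_*,\\ \tau(q)+\gamma,&q_*<q<q_0,\\ h_0q,&q\ge q_0 .\end{cases}$$

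**Theorem A** (Barral–Seuret [BS, Theorems 2 and 3]). *Almost surely, all of the following hold.*

1. *$\dim\underline E(H)=F(H)$ for every $H\in\mathbb R$.*
2. *$-\frac1n\log Z_n(M,q)\to T(q)$ for every $q\in\mathbb R$, and $T^*=F$.*
3. *$\dim E(H)=\dim\overline E(H)=D(H-c)$ for every $H\ge h_*+c$.*
4. *$\underline L(H)=\overline L(H)=F(H)$ for every $H\in\mathbb R$.*

We also prove the following complement.

**Theorem B.** *Almost surely, the equalities in (3) hold for every $H\in\mathbb R$.*

### 1.3 Previous work and what is new

The singularity spectrum in the homogeneous case goes back to Jaffard's lacunary wavelet series [J]. The only proof of Theorem A that I know is that of Barral and Seuret. It occupies Sections 4–9 of the arXiv version of [BS], whose numbering I use. Their sequel [BS2] treats a larger family of models and refers to [BS] for this one.

That proof classifies survivors through a continuum of decompositions into a root and a tail. Its upper bound comes from a three-parameter optimization. Its lower bound uses heterogeneous ubiquity [BS3], a large intersection property, and separate Cantor constructions at the endpoints.

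The contribution here is a proof that needs none of these. There are three changes.

- **Upper bounds.** The difficult range $0<q\le q_*$ of the free energy follows from the easy range $q>q_*$ by Jensen's inequality. All upper bounds in Theorem A then follow from the free energy. Remark 1 of [BS] notes that the spectrum can be bounded through the free energy, but the estimate there for $0<q<q_*$ relies on the classification of survivors.
- **The translated branch.** The same first-moment bound shows that exceptional points have strictly smaller dimension, for all exponents at once.
- **The other two branches.** A single insertion map gives both, including their endpoints.

I keep several ideas from [BS]: the first-moment computation, the treatment of $q\le0$ and $q\ge q_0$, the use of Borel–Cantelli to find survivors below every word, and the removal of smaller level sets. All are proved below. The Jensen step is familiar from directed polymers on trees, as in [BPP]. Inserting blocks at sparse positions is a classical device in dimension theory, as in [FW].

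Theorem B answers the question left open in §1.4 and §9 of the arXiv version of [BS]. I have not consulted the full journal text, and [BS2] already mentions that $E(H)$ is empty on part of the domain of $F$. I therefore claim no priority for the statement of Theorem B.

## 2. Standard tools

### 2.1 Gibbs capacities

We use the following classical facts about the deterministic capacity $\mu$; see [Bo, Ru, BMP].

**(G1)** The value $\mu(w)$ does not increase when $w$ is extended, and
$$C^{-1}\mu(u)\mu(v)\le\mu(uv)\le C\mu(u)\mu(v).$$

**(G2)** We have $C_q^{-1}\le 2^{n\tau(q)}Z_n(\mu,q)\le C_q$. The function $\tau$ is analytic and strictly concave, with $\tau(0)=-d$. Its derivative has range $(H_{\min},H_{\max})$, where $0<H_{\min}<H_{\max}<\infty$. On $[H_{\min},H_{\max}]$ the function $D$ is continuous, nonnegative and strictly concave, with its maximum at $H_s=\tau'(0)$. Moreover $D(\tau'(q))=q\tau'(q)-\tau(q)$ and $D'(\tau'(q))=q$.

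**(G3)** For each $\alpha\in[H_{\min},H_{\max}]$ there is an ergodic shift-invariant probability $m_\alpha$ on $\Sigma$ such that, for $m_\alpha$-almost every $y$,
$$h_\mu(y)=\alpha,\qquad -\tfrac1n\log m_\alpha([y|n])\to D(\alpha).$$

We recall why (G3) includes the endpoints, using standard ergodic theory [W]. Up to a bounded error, $-\log\mu(y|n)$ is the Birkhoff sum of a Hölder function $\varphi$. By the Birkhoff and Shannon–McMillan–Breiman theorems, we need an ergodic measure with $\int\varphi=\alpha$ and entropy $D(\alpha)$. For interior $\alpha$, an equilibrium state has these properties.

For an endpoint $\alpha$, take a weak limit $m$ of the measures $m_\beta$ as $\beta\to\alpha$. It has $\int\varphi\,dm=\alpha$, and its entropy is at least $D(\alpha)$ by upper semicontinuity. By the variational principle, every invariant $m'$ has entropy at most $D(\int\varphi\,dm')$. In particular $\int\varphi\,dm'\in[H_{\min},H_{\max}]$. Hence almost every ergodic component of $m$ has integral $\alpha$ and entropy $D(\alpha)$.

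From (G1) and (G2) we get $|\log\mu(v)|=O(|v|)$, and $\mu(v)\le C2^{-\delta|v|}$ for some $\delta>0$. Since each word lies in at most $3^d$ of the sets $\mathcal N(w)$, we also get
$$Z_n(\hat\mu,q)\le 3^dC_q\,2^{-n\tau(q)}\qquad(q\ge0).\tag{1}$$

### 2.2 The functions $F$ and $T$

By (G2),
$$D(h_*)=q_*h_*+\gamma=q_*(h_*+c),\qquad D'(h_*)=q_* .\tag{2}$$
So $h_0<h_*<H_s$, and the three pieces of $F$ join with matching values and slopes. Thus $F$ is continuous and concave on $[h_0,H_{\max}+c]$, and strictly increasing on $[h_0,H_s+c]$. If $q_0<\infty$, then $D(h_0)=\gamma$, so $\tau(q_0)+\gamma=q_0h_0$.

In the three ranges of $q$ that define $T$, the minimum of $H\mapsto qH-F(H)$ is attained at $\tau'(q)+c$, at $\tau'(q)$ and at $h_0$, respectively. Its value is $T(q)$. By Legendre duality,
$$F^*=T,\qquad T^*=F.\tag{3}$$

### 2.3 Covering, mass distribution and counting

**Lemma 1.** *Let $f$ be positive on a set $W$ of words, and let $q,t,a\in\mathbb R$. Suppose that $\sum_{w\in W\cap\Sigma_n}f(w)^q\le2^{-nt+o(n)}$. Then at most $2^{n(a-t)+o(n)}$ words $w\in W\cap\Sigma_n$ satisfy $q\,e_f(w)\le a$. The points with infinitely many such prefixes form a set of dimension at most $a-t$.*

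*Proof.* Each such word contributes at least $2^{-na}$ to the sum, which gives the count. If $a<t$, there are only finitely many such words. Otherwise, cover the set by the cubes of such words of length at least $n$, and let $n\to\infty$. ∎

We use three more standard principles.

**(P1)** If $Y_n\ge0$ and $\mathbb EY_n\le C2^{-nt}$, then almost surely $Y_n\le n^22^{-nt}$ for large $n$. This follows from Markov's inequality and Borel–Cantelli.

**(P2)** Let $\lambda$ be a probability on $X$ with $\liminf_n-\frac1n\log\lambda([x|n])\ge s\ge0$ almost everywhere. Then $\lambda$ vanishes on every set of dimension less than $s$. This is the mass distribution principle.

**(P3)** If $h_f=H$ holds $m_\alpha$-almost everywhere, then at least $2^{nD(\alpha)-o(n)}$ words $w\in\Sigma_n$ satisfy $e_f(w)=H+o(1)$, with a uniform error term.

To see (P3), let $\varepsilon_n\to0$ slowly enough. For large $n$, the words with $|e_f(w)-H|\le\varepsilon_n$ and $m_\alpha([w])\le2^{-n(D(\alpha)-\varepsilon_n)}$ then carry at least half of the mass of $m_\alpha$.

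## 3. Two estimates on survivors

**Lemma 2.** *For every $s>q_*$ and every word $w$,*
$$\sum_{z\in\mathcal B(w)}\mathbb P(p_z=1)\,\mu(z)^s\le C_s\,\hat\mu(w)^s\,2^{-\gamma|w|}.$$

*Proof.* Write $z=uv$ with $u\in\mathcal N(w)$ and $v\in\Sigma_k$. By (G1) and (G2), the sum is at most a constant times
$$\hat\mu(w)^s\,2^{-\gamma|w|}\sum_{k\ge0}2^{-k(\gamma+\tau(s))}.$$
The series converges because $\tau(s)>\tau(q_*)=-\gamma$. ∎

For $H\in[h_0,h_*+c]$, define
$$\alpha=\min(H,h_*),\qquad \rho=\frac{F(H)}{D(\alpha)}=\frac H\alpha\Big(1-\frac\gamma{D(\alpha)}\Big).\tag{4}$$
By (2), the two expressions for $\rho$ agree, $0\le\rho\le1$, and $\rho=1$ when $H=h_*+c$.

**Lemma 3.** *Almost surely, the following holds for every $H\in[h_0,h_*+c]$ and every sequence of positive integers $n=n(\ell)\le\ell$ with $n/\ell\to\rho$. For large $\ell$, each $w\in\Sigma_n$ has an extension $g_\ell(w)\in\Sigma_\ell$ such that*
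$$M(g_\ell(w))\ge\mu(w)\,2^{\alpha n-H\ell-o(\ell)},$$
*uniformly in $w$.*

*Proof.* Order each $\Sigma_k$ by decreasing value of $\mu$, breaking ties in a fixed way. Put $Q_j=\lceil j^22^{\gamma j}\rceil$. Suppose that $|w|\le j$ and that $\Sigma_{j-|w|}$ has at least $Q_j$ elements. The probability that $wv$ survives for none of its first $Q_j$ elements $v$ is
$$(1-2^{-\gamma j})^{Q_j}\le e^{-j^2}.$$
There are at most $2^{dj+1}$ words $w$ with $|w|\le j$. By Borel–Cantelli, almost surely this failure occurs for no $w$ once $j$ is large. This event does not involve $H$, and the rest of the proof is deterministic.

Take $j=\lceil H\ell/\alpha\rceil\ge\ell$ and $k=j-n$. By (4), $k/j\to\gamma/D(\alpha)$. Fix $\beta\in(\alpha,H_s)$. By (G3) and (P3), at least $2^{kD(\beta)-o(k)}$ words $v\in\Sigma_k$ satisfy $\mu(v)\ge2^{-\beta k-o(k)}$. Since $D(\beta)>D(\alpha)$, their number exceeds $Q_j$ for large $\ell$. So the first $Q_j$ words of $\Sigma_k$ all satisfy this bound.

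Hence each $w\in\Sigma_n$ has a surviving extension in $\Sigma_j$. Let $z$ be one with the largest value of $\mu$. By (G1),
$$\mu(z)\ge\mu(w)\,2^{-\beta k-o(\ell)},$$
uniformly in $w$. As $z$ does not depend on $\beta$, we may let $\beta\downarrow\alpha$. Finally, $\alpha k=H\ell-\alpha n+O(1)$, so $g_\ell(w)=z|\ell$ has the required property. ∎

Taking $H=h_*+c$ and $n=\ell$ gives, almost surely and uniformly in $w$,
$$M(w)\ge\mu(w)\,2^{-c|w|-o(|w|)}.\tag{5}$$
In particular, by monotonicity, $M$ is positive on every word.

## 4. All the upper bounds

**Proposition 4.** *Almost surely, $Z_n(M,q)\le2^{-nT(q)+o(n)}$ for every $q\in\mathbb R$.*

*Proof.* For $q\le0$, this follows from (5) and (G2).

Let $q>0$, and take $s\ge q$ with $s>q_*$. We have $M(w)^s\le\sum_{z\in\mathcal B(w)}p_z\mu(z)^s$. Jensen's inequality and Lemma 2 give
$$\mathbb E\,M(w)^q\le\big(\mathbb E\,M(w)^s\big)^{q/s}\le C\,\hat\mu(w)^q\,2^{-\gamma|w|q/s}.$$
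By (1) and (P1), almost surely
$$Z_n(M,q)\le2^{-n(\tau(q)+\gamma q/s)+o(n)}.$$
For $q\le q_*$, let $s\downarrow q_*$ along a sequence. For $q_*<q\le q_0$, take $s=q$. For $q>q_0$, use $Z_n(M,q)\le Z_n(M,q_0)^{q/q_0}$.

This proves the claim almost surely for all rational $q$. It extends to all real $q$ because $q\mapsto\liminf_n-\frac1n\log Z_n(M,q)$ is concave and $T$ is continuous. ∎

Apply Lemma 1 with $f=M$, $t=T(q)$ and $a\downarrow qH$, and take the infimum over $q$. By (3),
$$\dim\underline E(H)\le F(H),\qquad\dim\overline E(H)\le F(H),\qquad\overline L(H)\le F(H)\qquad(H\in\mathbb R).\tag{6}$$
For $H\le T'(0)=H_s+c$, the infimum defining $T^*(H)$ may be restricted to $q\ge0$. For these $H$, the same lemma gives
$$\dim\{\underline h_M\le H\}\le F(H),\qquad\limsup_{n\to\infty}\frac1n\log\#\{w\in\Sigma_n:e_M(w)\le H\}\le F(H).\tag{7}$$

## 5. The translated branch

**Proposition 5.** *Almost surely, $m_\alpha(E(\alpha+c))=1$ for every $\alpha\in[H_{\min},H_{\max}]$.*

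*Proof.* We first check a deterministic fact: $m_\alpha$-almost every $x$ lies in $X$ and satisfies $h_{\hat\mu}(x)=\alpha$.

By ergodicity, each coordinate of a typical $x$ either is constant or contains both digits with positive frequency. Hence $x\in X$. Fix $\varepsilon\in(0,1)$ and put $k=\lfloor(1-\varepsilon)n\rfloor$. For large $n$, each non-constant coordinate contains both digits among the positions $k+1,\dots,n$.

Passing to a neighbour of $x|n$ adds $0$ or $\pm1$ to the binary integer in each coordinate. In a non-constant coordinate, the carry cannot reach the first $k$ digits. In a constant coordinate, only the last digit can change. So every word of $\mathcal N(x|n)$ extends $x|k$, and
$$\mu(x|n)\le\hat\mu(x|n)\le\mu(x|k).$$
Letting $\varepsilon\to0$ proves the fact.

Now fix a rational $b\in(0,c)$, and put
$$\mathcal R(w)=\{z\in\mathcal B(w):\mu(z)>\hat\mu(w)2^{-b|w|}\}.$$
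Call $w$ *rich* if $\mathcal R(w)$ contains a survivor, that is, if $M(w)>\hat\mu(w)2^{-b|w|}$. Choose $s\in(q_*,\gamma/b)$ and put $\kappa=\gamma-sb>0$. Lemma 2 gives
$$\mathbb P(w\text{ is rich})\le\sum_{z\in\mathcal R(w)}\mathbb P(p_z=1)\le C2^{-\kappa|w|}.\tag{8}$$
By (G2) and (P1), almost surely, for all rational $q$,
$$\sum_{w\in\Sigma_n,\ w\text{ rich}}\mu(w)^q\le2^{-n(\tau(q)+\kappa)+o(n)}.$$

Work on this event, which does not involve $\alpha$. Consider the set of $x$ that have $h_\mu(x)=\alpha$ and infinitely many rich prefixes. By Lemma 1, its dimension is at most
$$\inf_{q\in\mathbb Q}\big(q\alpha-\tau(q)\big)-\kappa=D(\alpha)-\kappa .$$
By (G3) and (P2), it is $m_\alpha$-null. Therefore $\underline h_M\ge h_{\hat\mu}+b=\alpha+b$ holds $m_\alpha$-almost everywhere.

Let $b\uparrow c$ through the rationals. The opposite inequality, $\overline h_M\le\alpha+c$, follows from (5). ∎

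By (P2) and (P3), almost surely,
$$\dim E(H)\ge D(H-c),\qquad\underline L(H)\ge D(H-c)\qquad(H\in\mathbb R).\tag{9}$$

## 6. The other two branches

**Proposition 6.** *Almost surely, $\underline L(H)\ge F(H)$ and $\dim\underline E(H)\ge F(H)$ for every $H\in[h_0,h_*+c]$.*

*Proof.* Work on the event where Lemma 3 and (7) hold. Fix $H$, take $\alpha$ and $\rho$ from (4), and apply Lemma 3 with
$$n(\ell)=\max\big(\lfloor\rho\ell\rfloor,\lfloor\sqrt\ell\rfloor\big).$$
The square root ensures that $n(\ell)\to\infty$ even when $\rho=0$. Note that $F(H-\varepsilon)<F(H)$ for every $\varepsilon>0$.

*Counting.* By (P3), at least $2^{\ell F(H)-o(\ell)}$ words $w\in\Sigma_{n(\ell)}$ satisfy $e_\mu(w)=\alpha+o(1)$. Their extensions $g_\ell(w)$ are distinct and satisfy $e_M\le H+o(1)$. By (7), only a vanishing proportion of them have $e_M\le H-\varepsilon$. Hence $\underline L(H)\ge F(H)$.

*Dimension.* Choose $\ell_1<\ell_2<\cdots$, with $\ell_1$ large, so that the numbers $n_k=n(\ell_k)$ satisfy $n_{k+1}>k(\ell_k+1)$. Let $\mathbf 0$ be the letter $(0,\dots,0)$. For $y\in\Sigma$, build $x=\Phi(y)$ by the following rule.

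> Copy the letters of $y$ in order. Whenever the word $w$ written so far has length $n_k$, extend it to $g_{\ell_k}(w)\mathbf 0$. Then resume copying $y$ where you stopped.

The map $\Phi$ is continuous, and the inserted letters $\mathbf 0$ ensure that $x\in X$. Let $\lambda$ be the image of $m_\alpha$ under $\Phi$. Let $y$ satisfy both limits in (G3).

Write $r(i)$ for the number of copied letters among the first $i$ letters of $x$. It does not depend on $y$, and $r(n_k)=n_k-O(\ell_{k-1})$. The words $x|n_k$ and $y|r(n_k)$ become equal after deleting at most $\ell_{k-1}+1$ initial letters from each. Since $\ell_{k-1}=o(n_k)$, (G1) gives
$$\mu(x|n_k)=2^{-\alpha n_k+o(n_k)}.$$
Lemma 3 now yields $M(x|\ell_k)\ge2^{-H\ell_k-o(\ell_k)}$. Thus
$$\underline h_M\le H\qquad\lambda\text{-almost everywhere}.\tag{10}$$

The ratio $r(i)/i$ does not decrease during copying and does not increase during insertions. Therefore
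$$\liminf_{i\to\infty}\frac{r(i)}i=\lim_{k\to\infty}\frac{r(n_k)}{\ell_k+1}=\rho .$$
The word $x|i$ determines $y|r(i)$, so $\lambda([x|i])\le m_\alpha([y|r(i)])$. By (G3),
$$\liminf_{i\to\infty}-\frac1i\log\lambda([x|i])\ge\rho D(\alpha)=F(H).$$

By (P2) and (7), $\lambda$ vanishes on $\{\underline h_M\le H-\varepsilon\}$ for every $\varepsilon>0$. With (10), this gives $\lambda(\underline E(H))=1$. Applying (P2) again, we get $\dim\underline E(H)\ge F(H)$. ∎

**Proof of Theorem A.** The upper bounds in parts 1, 3 and 4 are (6). The lower bounds are (9) for $H\ge h_*+c$, and Proposition 6 for $h_0\le H\le h_*+c$. Here we use $E(H)=\underline E(H)\cap\overline E(H)$.

It remains to prove part 2. For every $q$ and every $H$ with $F(H)>-\infty$, part 4 gives
$$Z_n(M,q)\ge2^{n(F(H)-qH)-o(n)}.$$
Hence $\limsup_n-\frac1n\log Z_n(M,q)\le F^*(q)=T(q)$. Proposition 4 gives the matching bound on the lower limit, and $T^*=F$ is part of (3). ∎

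## 7. Proof of Theorem B

This section is not needed for Theorem A. We show that, almost surely,
$$\overline h_M(x)\ge\underline h_{\hat\mu}(x)+c\qquad\text{for every }x\in X.\tag{11}$$

Fix a rational $b\in(0,c)$, and keep the notation of Section 5. If $z=uv\in\mathcal R(w)$ with $u\in\mathcal N(w)$, then (G1) gives $\mu(v)\ge C^{-1}2^{-b|w|}$. Since $\mu$ decays exponentially, $|z|\le C|w|$.

Call a word $w'$ an *exit* of $z$ if $z\notin\mathcal B(w')$ but $z\in\mathcal B(w'')$, where $w''$ is $w'$ with its last letter removed. In that case $w''\in\mathcal N(z|i)$ for some $i\le|z|$. So $z$ has at most $6^d(|z|+1)$ exits. By (8), there is $n_0$ such that
$$\sum_{z\in\mathcal R(w)}\mathbb P(p_z=1)\,\#\{\text{exits of }z\}\le\frac12\qquad(|w|\ge n_0).\tag{12}$$

A *chain* of length $k$ from $w_0$ is a sequence $z_0,w_1,z_1,\dots,z_{k-1},w_k$ such that:

- the $z_i$ are distinct, and $z_i\in\mathcal R(w_i)$;
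- $w_{i+1}$ extends $w_i$ and is an exit of $z_i$.

The chain *survives* if all the $z_i$ do. If $|w_0|\ge n_0$, independence and (12) bound the expected number of surviving chains of length $k$ from $w_0$ by $2^{-k}$. So, almost surely, no such $w_0$ starts surviving chains of every length.

Suppose that all prefixes of some $x$ are rich from $w_0$ on, where $|w_0|\ge n_0$. Given the prefix $w_i$, choose a survivor $z_i\in\mathcal R(w_i)$. Let $w_{i+1}$ be the shortest prefix of $x$ with $z_i\notin\mathcal B(w_{i+1})$. It exists because $z_i$ is finite. It extends $w_i$ and is an exit of $z_i$. All the survivors chosen later lie in $\mathcal B(w_{i+1})$, so they differ from $z_i$. This produces surviving chains of every length, a contradiction.

Thus, almost surely, every $x$ has infinitely many prefixes that are not rich. Hence $\overline h_M(x)\ge\underline h_{\hat\mu}(x)+b$. Letting $b\uparrow c$ proves (11).

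Finally, let $H<h_*+c$. By (11), $\overline E(H)\subset\{\underline h_{\hat\mu}\le H-c\}$. Since $H-c<\tau'(0)$, Lemma 1 and (1) give
$$\dim\overline E(H)\le\inf_{q\ge0}\big(q(H-c)-\tau(q)\big)=D(H-c).$$
Together with (9) and part 3 of Theorem A, this proves Theorem B. ∎

## References

[BS] J. Barral and S. Seuret, *Random sparse sampling in a Gibbs weighted tree*, arXiv:1512.04368. Journal version: *Random sparse sampling in a Gibbs weighted tree and phase transitions*, J. Inst. Math. Jussieu 19 (2020).

[BS2] J. Barral and S. Seuret, *Sparse sampling and dilation operations on a Gibbs weighted tree, and multifractal formalism*, arXiv:2304.11250.

[BS3] J. Barral and S. Seuret, *Heterogeneous ubiquitous systems in $\mathbb R^d$ and Hausdorff dimension*, Bull. Braz. Math. Soc. 38 (2007).

[Bo] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.

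[BMP] G. Brown, G. Michon and J. Peyrière, *On the multifractal analysis of measures*, J. Stat. Phys. 66 (1992).

[BPP] E. Buffet, A. Patrick and J. V. Pulé, *Directed polymers on trees: a martingale approach*, J. Phys. A 26 (1993).

[FW] D.-J. Feng and J. Wu, *The Hausdorff dimension of recurrent sets in symbolic spaces*, Nonlinearity 14 (2001).

[J] S. Jaffard, *On lacunary wavelet series*, Ann. Appl. Probab. 10 (2000).

[Ru] D. Ruelle, *Thermodynamic Formalism*, Addison-Wesley, 1978.

[W] P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
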